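\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\KK}{\mathbb K}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}
\newcommand{\tri}{\left(\begin{smallmatrix} D & M\\ 0 & E\end{smallmatrix}\right)}

\begin{document}
\title{Uniserial Injective Hulls and the Finite Splitting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Iovanov's classification of the coalgebras $C$ for which the rational part of each finitely generated left $C^*$-module is a direct summand. The structure of $C$ is read off from one fact: the injective hull of an infinite dimensional local summand of $C^*$ is uniserial. The proof also shows that it is enough to test the splitting on modules with two generators, while cyclic modules do not suffice.
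\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16T15, 16S90, 18E40}
\keywords{rational module, splitting, serial coalgebra, triangular comatrix coalgebra}
\maketitle

\section*{Introduction}

The torsion submodule of a finitely generated module over the power series ring $\KK[[t]]$ is a direct summand. This ring is the dual of a coalgebra, and its torsion modules are the rational ones. In general, a coalgebra $C$ is said to have the \emph{left finite Rat-splitting property} if $\Rat(N)$ is a direct summand of $N$ for all finitely generated left $C^*$-modules $N$. Asking this of all modules forces $C$ to be finite dimensional, by a theorem of N\u ast\u asescu and Torrecillas \cite{NT}. The finitely generated problem was settled by Cuadra \cite{C} for cocommutative coalgebras, and by Iovanov first for colocal coalgebras \cite{I0,I1} and then in general \cite[Section 3]{I2}. The answer is that $C$ is triangular, $C=\tri$, with $M$ and $E$ finite dimensional and $D$ a finite direct sum of serial coalgebras whose Ext-quivers are cycles. Triangular structure theorems are also known for the splitting of singular torsion \cite{G,FK}.

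\medskip

The only proof of the general classification known to us is that of \cite{I2}. Starting from finiteness results of \cite{I1}, it sets up a duality between Artinian comodules and Noetherian modules and derives a criterion for injectivity. Three separate arguments follow: the criterion shows that $D$ is left serial, a pull-back determines its quiver, and a dimension count along the coradical filtration shows that $D$ is right serial. The converse combines the splitting theorem for serial coalgebras from \cite{I1} with a computation of rational parts over triangular algebras.

\medskip

Here we use injective hulls in the category of all $C^*$-modules. If $P$ is an infinite dimensional local summand of $C^*$, its injective hull behaves like the field $\KK((t))$ over $\KK[[t]]$: one application of the splitting hypothesis shows that its submodules form a chain (Proposition \ref{p.key}). Left seriality is then immediate. Right seriality and the shape of the quiver each follow by comparing two members of this chain. The duality theorem, the injectivity criterion and the dimension count are no longer needed. For the converse we check directly that $N/\Rat(N)$ is projective, with no structure theory of serial rings. Apart from basic module theory, we assume only the textbook facts listed at the start of Section \ref{s.1}.

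\medskip

Several ingredients are known, and are reproved so that the whole argument can be seen. Sections \ref{s.1} and \ref{s.2} are standard (compare \cite{I2}). Proposition \ref{p.fin} and its argument come from \cite{I0,I1}, and the separation of finite from infinite dimensional summands comes from \cite{I2}. Proposition \ref{p.key} is closest in spirit to the injectivity criterion and the pull-back of \cite{I2}. Proposition \ref{p.conv} adapts the familiar argument for valuation rings, which is applied to chain coalgebras in \cite{I0}. The idea of detecting right seriality on left modules, and on injective ones in particular, belongs to the classical theory of serial rings \cite{F,W}.

\section{Triangular Comatrix Coalgebras}\label{s.1}

Let $C$ be a coalgebra over an arbitrary field $\KK$, and let $A=C^*$. Modules and comodules are left ones unless we say otherwise. The dual of a comodule $X$ is an $A$-module via $(a\xi)(x)=a(x_{-1})\xi(x_0)$. We use the following facts, for which see \cite{DNR}.

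\begin{itemize}
\item Each element of a comodule lies in a finite dimensional subcomodule.
\item The comodule $C$ is a direct sum of injective hulls of simple comodules. Its left and right socles both equal the coradical $C_0$, which is finite dimensional if there are only finitely many simple comodules up to isomorphism.
\item An element $x$ of an $A$-module $N$ lies in $\Rat(N)$ if and only if $V^\perp x=0$ for some finite dimensional subspace $V\subseteq C$. Thus finitely generated rational modules are finite dimensional, and duals of finite dimensional comodules are rational.
\end{itemize}

A module or comodule is \emph{uniserial} if its subobjects form a chain; for modules it suffices to compare cyclic submodules. A coalgebra is \emph{serial} if it is a direct sum of uniserial comodules on each side. The vertices of its \emph{Ext-quiver} are the isomorphism classes of simple comodules, and there is an arrow $S\to T$ for each copy of $T$ in the socle of $X/S$, where $X$ is the injective hull of $S$. Cycles are finite and oriented, and a loop counts as a cycle.

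We write $C=\tri$ if $C=D\oplus M\oplus E$, where $D,E$ are subcoalgebras (possibly zero), $\varepsilon(M)=0$ and $\Delta(M)\subseteq D\otimes M+M\otimes E$. The coalgebra axioms on $M$ then say precisely that $M$ is a $D$-$E$-bicomodule, so this is the triangular comatrix coalgebra of \cite{I2}. Put $a\lh c=c_1a(c_2)$ and $c\rh a=a(c_1)c_2$.

\begin{proposition}\label{p.peirce}
(i) If $e\in A$ is idempotent, $f=1-e$ and $fAe=0$, then $C=\tri$ with $D=e\lh C$, $D^*=eAe=Ae$ and $(M\oplus E)^*=Af$. Every triangular decomposition of $C$ arises in this way.\\
(ii) If $1$ is a sum of orthogonal central idempotents $p\in A$, then $C$ is the direct sum of the subcoalgebras $p\lh C=C\rh p$.
\end{proposition}
\begin{proof}
Let $p,q,r$ range over a finite set of orthogonal idempotents with sum $1$. The projection $c\mapsto q\lh c\rh p$ has transpose $a\mapsto paq$. Writing $C_{pq}$ for its image, we get $C=\bigoplus C_{pq}$ and $C_{pq}^*=pAq$. Since the spaces $pAq$ multiply like matrix entries,
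$$\Delta(C_{pq})\subseteq\bigoplus_r C_{pr}\otimes C_{rq},\qquad \varepsilon(C_{pq})=0\ \text{ for }p\neq q.$$
This gives (ii), and also (i) with $D=C_{ee}$, $M=C_{ef}$, $E=C_{ff}$. A given triangular decomposition is recovered by taking $e=\varepsilon$ on $D$ and $e=0$ on $M\oplus E$.
\end{proof}

\section{Local and Uniserial Objects}\label{s.2}

A module $P$ is \emph{local} if it has a largest proper submodule, $\rad P$. It is then cyclic, and its nonzero quotients are indecomposable. Call a module \emph{almost finite} if all its nonzero submodules have finite codimension, and \emph{torsion-free} if it has no nonzero finite dimensional submodule. An almost finite module is Noetherian, and it is torsion-free if it is infinite dimensional. Directly from the definitions,
\begin{equation}\tag{$*$}\label{star}
\parbox{0.8\textwidth}{\emph{a nonzero homomorphism from an almost finite module to a torsion-free module is injective.}}
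\end{equation}
The next proposition also holds with left and right interchanged.

\begin{proposition}\label{p.dual}
Let $X$ be a comodule.\\
(i) Each finitely generated submodule of $X^*$ equals $Y^\perp$ for some subcomodule $Y\subseteq X$.\\
(ii) If $X$ has simple socle $S$, then $X^*$ is local with radical $S^\perp$.\\
(iii) $X$ is uniserial if and only if $X^*$ is. In that case the proper subcomodules of $X$ are finite dimensional, and $X^*$ is almost finite.\\
(iv) If $A$ is left Noetherian, all finite dimensional $A$-modules are rational.
\end{proposition}
\begin{proof}
(i) Given $\xi_1,\dots,\xi_n\in X^*$, the comodule map $u:X\to C^n$, $x\mapsto(x_{-1}\xi_t(x_0))_t$, has transpose $(a_t)_t\mapsto\sum a_t\xi_t$. The image of this transpose is $(\Ker u)^\perp$.

(ii) If $\xi\notin S^\perp$ and $A\xi=Y^\perp$, then $S\not\subseteq Y$. So $Y=0$ and $A\xi=X^*$.

(iii) The map $Y\mapsto Y^\perp$ is an order-reversing embedding whose image contains all cyclic submodules, which gives the equivalence. If $X$ is uniserial, a proper subcomodule lies inside the finite dimensional subcomodule generated by any element outside it. By (i), nonzero cyclic submodules of $X^*$ then have finite codimension.

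(iv) If $\dim Ax<\infty$, the annihilator of $x$ is $Y^\perp$ for some $Y\subseteq C$ by (i), and $Y^*\cong Ax$ is finite dimensional.
\end{proof}

\section{The Splitting Theorem}\label{s.3}

In Propositions \ref{p.fin}--\ref{p.str} we assume that \emph{$\Rat(N)$ is a direct summand of $N$ whenever $N$ is generated by at most two elements}. Write $C=\bigoplus_{i\in\Lambda}X_i$, where $X_i$ is the injective hull of a simple comodule $S_i$. Then $A=\prod_i P_i$, and the modules $P_i=X_i^*$ are local with $P_i/\rad P_i=S_i^*$.

\begin{proposition}\label{p.fin}
The set $\Lambda$ is finite, all simple $A$-modules are rational, and each $P_i$ is almost finite.
\end{proposition}
\begin{proof}
The rational part of the cyclic module $\prod_iS_i^*$ is a direct summand, hence cyclic, hence finite dimensional. It contains $\bigoplus_iS_i^*$, so $\Lambda$ is finite. A simple module is therefore a quotient of some $P_i$, and so is isomorphic to the rational module $S_i^*$.

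Let $0\neq x\in P_i$ and let $L$ be a maximal submodule of $Ax$. The indecomposable cyclic module $P_i/L$ has the nonzero rational submodule $Ax/L$. So it is rational, and thus finite dimensional.
\end{proof}

We can now write $P_i=Ae_i$ and $X_i=e_i\lh C$, where the $e_i$ are orthogonal idempotents with sum $1$; explicitly, $e_i$ is $\varepsilon$ on $X_i$ and zero on the other summands. Let $I=\{i\in\Lambda\mid\dim P_i=\infty\}$. The following is the main step.

\begin{proposition}\label{p.key}
For $k\in I$, the injective hull $Q_k$ of the $A$-module $P_k$ is torsion-free and uniserial. Each of its nonzero finitely generated submodules is isomorphic to some $P_j$ with $j\in I$.
\end{proposition}
\begin{proof}
Every nonzero submodule of $Q_k$ meets $P_k$ in a subspace of finite codimension in $P_k$. Hence $Q_k$ is torsion-free, and any two nonzero submodules have nonzero intersection. For $x\in Q_k$ we have $Ax=\sum_jAe_jx$, and by \eqref{star} each nonzero term $Ae_jx$ is isomorphic to $P_j$, with $j\in I$. So it suffices to show that any two submodules $U\cong P_i$ and $V\cong P_j$ of $Q_k$ are comparable.

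Suppose they are not. Then $U\cap V$ is nonzero and proper in both $U$ and $V$, so the kernel $W$ of the sum map $U\oplus V\to Q_k$ satisfies
$$0\neq W\subseteq\rad U\oplus\rad V.$$
Being Noetherian, $W$ has a maximal submodule $L$. The module $N=(U\oplus V)/L$ has two generators, and $\Rat(N)=W/L$, because $W/L$ is simple and the quotient by it embeds in $Q_k$. The splitting gives a homomorphism $U\oplus V\to W/L$ which is nonzero on $W$. But a homomorphism to a simple module kills $\rad U$ and $\rad V$, a contradiction.
\end{proof}

\begin{proposition}\label{p.str}
We have $C=\tri$, where $M$ and $E$ are finite dimensional and $D$ is a finite direct sum of serial coalgebras whose Ext-quivers are cycles.
\end{proposition}
\begin{proof}
Let $e=\sum_{i\in I}e_i$ and $f=1-e$. Since $Af$ is finite dimensional and $Ae$ is torsion-free, $fAe\cong\Hom_A(Af,Ae)=0$. Proposition \ref{p.peirce}(i) gives the triangular form, with $M,E$ finite dimensional, $D=\bigoplus_{i\in I}X_i$ and $B:=D^*=Ae$. From now on, $i,j,k\in I$.

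\smallskip
\emph{$D$ is serial.} The module $P_i\subseteq Q_i$ is uniserial, hence so is $X_i$. As a right comodule $D=\bigoplus_iD\rh e_i$, and $(D\rh e_i)^*=e_iB$, so we must show that $e_iB$ is uniserial. Since $xB=\sum_jxe_jB$ for $x\in e_iB$, it suffices to compare $aB$ and $bB$ for nonzero $a\in e_iBe_j$ and $b\in e_iBe_k$. Right multiplication by $a$ embeds $P_i$ in $P_j$, by \eqref{star}. Extending right multiplication by $b$ along this embedding, we obtain $\alpha:P_j\to Q_k$ with $\alpha(a)=b$. It is injective by \eqref{star}. Now compare $\alpha(P_j)$ with $P_k$.
\begin{itemize}
\item If $\alpha(P_j)\subseteq P_k$, then $b=a\,\alpha(e_j)\in aB$.
\item If $P_k\subseteq\alpha(P_j)$, then $a=b\,\alpha^{-1}(e_k)\in bB$.
\end{itemize}

\smallskip
\emph{The quiver is a union of cycles.} Since $S_i\cong S_j$ if and only if $P_i\cong P_j$, we may label the vertices of the quiver of $D$ by the classes $[P_i]$. By Proposition \ref{p.key}, $\sigma[P_i]=[\rad P_i]$ defines a map from this finite set to itself. The socle of $X_i/S_i$ is simple, and its dual is the simple quotient of $(X_i/S_i)^*=\rad P_i$. So exactly one arrow starts at $[P_i]$, and it ends at $\sigma[P_i]$.

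An isomorphism $\rad P_j\to\rad P_k$ extends to a map $\alpha:P_j\to Q_k$, which is injective by \eqref{star}. Both $\alpha(P_j)$ and $P_k$ lie immediately above $\rad P_k$ in the chain of submodules of $Q_k$, so they are equal. Thus $\sigma$ is injective, hence a permutation, and the quiver is the disjoint union of its cycles.

\smallskip
\emph{Each cycle gives a direct summand.} Each nonzero submodule of the uniserial module $P_i$ has finite codimension, so it is reached by taking radicals finitely many times. By \eqref{star}, $e_jBe_i\cong\Hom_A(P_j,P_i)$ therefore vanishes unless $[P_i]$ and $[P_j]$ lie on the same cycle. Hence for each cycle $O$ the idempotent $\sum_{[P_i]\in O}e_i$ is central in $B$. By Proposition \ref{p.peirce}(ii), $D$ is the direct sum of the subcoalgebras
$$D_O=\bigoplus_{[P_i]\in O}X_i=\bigoplus_{[P_i]\in O}D\rh e_i,$$
and $D_O$ is serial with quiver $O$.
\end{proof}

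We now drop the splitting assumption and prove the converse.

\begin{proposition}\label{p.conv}
Let $C=\tri$, where $D$ is serial and $D_0$, $M$, $E$ are finite dimensional. Then $N/\Rat(N)$ is projective for every finitely generated $A$-module $N$.
\end{proposition}
\begin{proof}
Take $e,f$ as in Proposition \ref{p.peirce}(i), so that $B=D^*=Ae$ and $\dim Af<\infty$. As $\dim D_0<\infty$, the coalgebra $D$ is a finite direct sum of uniserial comodules on each side. By Proposition \ref{p.dual}(iii), there are two decompositions $e=\sum u_i=\sum v_j$ into orthogonal idempotents of $B$, with each $Bu_i$ almost finite and each $v_jB$ uniserial. In particular $A=B\oplus Af$ is left Noetherian. By Proposition \ref{p.dual}(iv), $\Rat(N)$ is the largest finite dimensional submodule of $N$, and so $F=N/\Rat(N)$ is torsion-free. For $x\in F$ the submodule $Afx$ is finite dimensional, hence zero. Thus $F$ is a finitely generated unital $B$-module.

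Choose generators $x_1,\dots,x_n$ of $F$ such that $x_t=w_tx_t$ for some $w_t\in\{u_i\}$, with $n$ as small as possible. We claim that the surjection
$$\bigoplus_tBw_t\longrightarrow F,\qquad(a_t)_t\longmapsto\sum_ta_tx_t,$$
is injective. This suffices, since $Bw_t=Aw_t$ is projective over $A$.

Suppose that $\sum a_tx_t=0$ with $a_t\in Bw_t$ not all zero. Multiplying on the left by a suitable $v_j$, we may assume that all $a_t$ lie in the uniserial module $v_jB$. After renumbering, $a_1\neq0$ and $a_t=a_1b_t$ for $t>1$, where we may take $b_t\in w_1B$. The element $y=x_1+\sum_{t>1}b_tx_t$ satisfies $w_1y=y$ and $a_1y=0$. So $Ay=By$ is a quotient of the finite dimensional module $Bw_1/Ba_1$, and therefore $y=0$. Then $x_1$ is redundant, contrary to the choice of $n$.
\end{proof}

The equivalence of (i) and (iii) below is the classification of \cite{I2}.

\begin{theorem}\label{t.main}
For a coalgebra $C$ over any field, the following are equivalent.\\
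(i) $C$ has the left finite Rat-splitting property.\\
(ii) $\Rat(N)$ is a direct summand of $N$ for every left $C^*$-module $N$ with at most two generators.\\
(iii) $C=\tri$, where $D$ is a finite direct sum of serial coalgebras each having a cycle as its Ext-quiver, and the coalgebra $E$ and the $D$-$E$-bicomodule $M$ are finite dimensional.\\
(iv) $N/\Rat(N)$ is projective for every finitely generated left $C^*$-module $N$.\\
Moreover, in (iii) the summands of $D$ are indecomposable and $D$ is left and right Artinian.
\end{theorem}
\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear, and (ii)$\Rightarrow$(iii) is Proposition \ref{p.str}. In (iii) the coalgebra $D$ is serial with finitely many simple comodules up to isomorphism, so Proposition \ref{p.conv} gives (iv). The summands of $D$ are indecomposable because their quivers are connected. Finally, on each side $D$ is a finite direct sum of uniserial comodules, and these are Artinian by Proposition \ref{p.dual}(iii).
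\end{proof}

\section{An Example}

Condition (ii) of the theorem cannot be weakened to cyclic modules.

\begin{example}
Let $C$ have basis $c_n$, $n\in\Gamma=\{0,2,3,4,\dots\}$, with $\varepsilon(c_n)=\delta_{n,0}$ and $\Delta(c_n)=\sum c_i\otimes c_j$, summed over $i,j\in\Gamma$ with $i+j=n$. Then $A=\KK[[t^2,t^3]]$; let $\mathfrak m$ be its maximal ideal. We have $\Rat(A)=0$. Every nonzero ideal contains $t^s\KK[[t]]$ for some $s$, so all proper quotients of $A$ are rational. Thus the rational part of every cyclic module splits off.

Now let $w=(t^3,-t^2)\in A^2$ and $N=A^2/\mathfrak mw$. The class of $w$ is a nonzero rational element. On the other hand, $\Rat(N)$ lies in the kernel of the map $N\to A$ induced by $(a,b)\mapsto at^2+bt^3$. This kernel is contained in $\mathfrak mN$, since $a=-bt$ forces $a,b\in\mathfrak m$. By Nakayama's lemma, $\Rat(N)$ is not a direct summand of $N$.
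\end{example}

\end{document}
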